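# Leaky Crowns and Tight Kernel Bounds for Component Order Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Component order connectivity (COC) and vertex integrity (VI) quantify how easily a network breaks into small pieces. COC asks for $k$ vertices whose deletion leaves components of size at most $W$, while VI bounds the sum of these two quantities by $p$. Crown decompositions give kernels with $O(kW)$ and $O(p^2)$ vertices. We determine how far kernelization can go for COC with $W\le k$, both in total size and in the number of vertices. All lower bounds assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$.

For $W\le k$ we give a kernel of size $\tilde O(k^2+k^{3/2}W)$ and prove that its exponents are optimal. In particular, the optimal kernel exponent of the fracture number is $5/2$. For every sufficiently large fixed $W$, we show that a kernel that does not increase the parameter needs $\Omega(kW/\log W)$ vertices, so the known crown kernels are optimal up to a factor $O(\log W)$. For VI we improve the kernel size from $\tilde O(p^3)$ to $\tilde O(p^{5/2})$ and exclude size $O(p^{7/3-\varepsilon})$.

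**Keywords:** Kernelization, Lower Bounds, Crown Decomposition, Component Order Connectivity, Vertex Integrity

## 1 Introduction

A network is vulnerable if the failure of a few nodes leaves only small connected fragments. Two standard measures make this precise. In *component order connectivity* (COC), we are given a graph $G$ and integers $k,W$, and we look for at most $k$ vertices whose deletion leaves components of size at most $W$. The case $W=1$ is vertex cover, and the case $W=k$ asks whether the *fracture number* [8] is at most $k$. In *vertex integrity* (VI) [1], a single integer $p$ bounds the number of deleted vertices plus the size of the largest remaining component.

Kernels for both problems rely on crown decompositions. These find a set of vertices, the head, that can safely be deleted and that cuts off a harmless part of the graph, the crown. Increasingly refined crowns have led to kernels with $O(kW)$ and $O(p^2)$ vertices. This leaves two basic questions. Is $kW$ the right number of vertices, or only the limit of the method? And since these kernels may be dense, how many bits does a kernel need?

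#### Related Work

Drange et al. [7] gave kernels with $O(kW(k+W))$ vertices for COC and $p^3$ vertices for VI. For COC, Xiao [23] obtained $9kW$ vertices and Casel et al. [2] obtained $3kW$. Kumar and Lokshtanov [17] reached $2kW$ for every fixed $W$. Our starting point is the work of Casel, Friedrich, Niklanovits, Simonov and Zeif [3], who combined several crown structures to reduce VI to $3p^2$ vertices. Structural parameterizations are studied in [14, 15].

After high-degree vertices are removed, these kernels have $O(k^2+kW^2)$ and $O(p^3)$ edges. To our knowledge, no better size bounds were known, and no lower bound beyond the quadratic one for vertex cover by Dell and van Melkebeek [6].

Lower bounds on the number of vertices are harder to obtain. Compositions lose factors of $k^\varepsilon$, so they say nothing about the coefficient of a linear kernel. Chen et al. [4] bound such coefficients when the dual problem also has a linear kernel. Kratsch et al. [16] bound the number of points for point line cover by showing that instances with few points are cheap to communicate, and our vertex bounds follow the same general plan. Recent subquadratic vertex kernels for hitting set and feedback vertex set increase the parameter [21, 24], so we distinguish kernels that do this from kernels that do not.

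#### Our Contribution

We give a kernel for COC with $3kW$ vertices that has $\tilde O(k^2+k^{3/2}W)$ edges when $W\le k$, and we prove matching lower bounds. Assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$ and consider instances with $W\le k^\lambda$, for a rational $0<\lambda\le1$. Then the optimal exponent of $k$ is
$$\max\{2,\ \tfrac32+\lambda\}\ \text{ for the size,}\qquad 1+\lambda\ \text{ for the number of vertices.}$$
The second statement concerns kernels that do not increase the parameters, as is the case for all COC kernels cited above. For fixed $W$ we prove the sharper bound of $\Omega(kW/\log W)$ vertices.

Our kernel uses *leaky crowns*. A few vertices of the head may stay outside the solution, and the crown may have a few neighbors outside the head. Such a structure does not allow us to delete a vertex, but it does allow us to delete an edge. The size lower bound arranges dense blocks along the lines of an affine plane.

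The vertex lower bound for fixed $W$ compares two counts whose leading constants agree. Instances with $\Gamma k$ vertices can be reduced to about $\frac14k^2\log\Gamma$ bits, whereas general instances can store about $\frac14k^2\log(W/\log W)$ bits that every kernel must preserve.

For VI we obtain a kernel with $3p^2$ vertices and $\tilde O(p^{5/2})$ edges, and we exclude size $O(p^{7/3-\varepsilon})$. Thus VI, unlike vertex cover, has no kernel of quadratic size.

We do not determine the exact exponent for VI, or for COC with $W>k$. Also, the constant in our bound for fixed $W$ is very small, so it says nothing about small values such as $W=1$.

## 2 Preliminaries

#### Graph Terminology

Graphs are simple, and $n$ denotes the number of vertices of $G=(V,E)$. For $C\subseteq V$, the set $N(C)$ consists of the vertices outside $C$ with a neighbor in $C$. A *$W$-separator* is a set $S$ such that every component of $G-S$ has at most $W$ vertices. Vertices outside $S$ are said to *survive*.

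For $v\notin X$, a *$j$-fan* from $v$ to $X$ consists of $j$ paths that start in $v$, are otherwise disjoint, and meet $X$ exactly in their last vertices. By Menger's theorem, we can find in polynomial time either a $j$-fan or a set of fewer than $j$ vertices, not containing $v$, that meets all paths from $v$ to $X$.

We write $[m]=\{1,\dots,m\}$. Logarithms are binary, and $\tilde O$ hides factors polylogarithmic in $n$ and the parameters.

#### Parameterized Terminology

A *compression* is a deterministic polynomial-time reduction to some language, with output length bounded in terms of the parameters. A *kernel* is a compression into the same problem. It is *proper* if it increases none of the parameters. We use four known results.

**Theorem 1** ([2, 3]). *COC has a proper kernel with at most $3kW$ vertices. VI has a proper kernel with at most $3p^2$ vertices.*

**Theorem 2** (Mader [19]). *Every graph with at least one edge has an edge $uv$ whose ends are joined by $\min\{\deg u,\deg v\}$ internally disjoint paths.*

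**Theorem 3** ([6, 10]). *Let $t$ be polynomially bounded. Suppose that a polynomial-time algorithm maps any $t(s)$ instances of length at most $s$ of an NP-hard problem to a string of length $O(t(s))$, which lies in a fixed language if and only if some input is a yes-instance. Then $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

**Theorem 4** (Valiant and Vazirani [22]). *There is a randomized polynomial-time map on Boolean formulas that preserves unsatisfiability and turns a satisfiable formula into a uniquely satisfiable one with at least inverse polynomial probability.*

## 3 Improved Kernels for COC and VI

In this section we prove the following theorems.

**Theorem 5.** *COC has a proper kernel with at most $3kW$ vertices and $\tilde O(k^2+k^{3/2}W+kW^{3/2})$ edges.*

**Theorem 6.** *VI has a proper kernel with at most $3p^2$ vertices and $\tilde O(p^{5/2})$ edges.*

As in sparse connectivity certificates [20], an edge is irrelevant if more than $k$ other disjoint paths join its ends. We show that far fewer paths usually suffice.

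### 3.1 Leaky Crowns

**Definition 1** (leaky crown). Let $k,W,j\ge1$. A triple $(C,H,T)$ of disjoint vertex sets is a *$j$-leaky crown for $(k,W)$* if

1. $N(C)\subseteq H\cup T$, $|C|\le W$ and $|T|<j$, and
2. every $W$-separator of size at most $k+1$ contains all but at most $j$ vertices of $H$.

**Lemma 7.** *Let $(C,H,T)$ be a $j$-leaky crown for $(k,W)$. Let $e=uv$ be an edge with $v\in C$ such that $G-H-e$ contains $3j$ internally disjoint $u$–$v$ paths. If $G-e$ has a $W$-separator $S$ with $|S|\le k$, then $G$ has a $W$-separator of size at most $|S|$.*

*Proof.* We may assume that $u$ and $v$ lie in different components of $G-e-S$, since otherwise $S$ itself works. The set $S\cup\{v\}$ is a $W$-separator of $G$ and $v\notin H$, so $|H\setminus S|\le j$.

Each of the $3j$ paths has an inner vertex in $S$. More than $2j$ of them have no inner vertex in $T$, and the inner vertices of these paths lie in $C$. Hence $|S\cap C|>2j$, and $S'=(S\setminus C)\cup H\cup T$ has size at most $|S|$.

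A component of $G-S'$ either lies in $C$ or avoids $C\cup S$. In the latter case it is connected in $G-e-S$. In both cases it has at most $W$ vertices. ∎

To find leaky crowns we start from two approximate solutions. Let $L=\lceil\log(n+1)\rceil$. A *$(k,W)$-frame* is a pair $X_0\subseteq X$, where $X_0$ is a $2W$-separator with $|X_0|\le4kL$, and $X$ is a $W$-separator with $|X|\le6\sqrt{kLn}$. The next lemma follows the bicriteria approach of Lee [18] and is proved in Appendix A.

**Lemma 8.** *For $k,W\ge1$, we can in polynomial time compute a $(k,W)$-frame or conclude that there is no $W$-separator of size at most $k$.*

An ordinary crown assigns disjoint components to the head vertices. We assign paths instead, and allow them to overlap.

**Lemma 9.** *Let $(X_0,X)$ be a $(k,W_0)$-frame, let $W\ge W_0$ and $j\in[W]$, and let $R\subseteq V\setminus X$ satisfy*
$$|R|>\frac{2W|X|}{j}+\frac{4kW|X_0|}{j^2}.\tag{1}$$
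*In polynomial time we can find a triple $(C,H,T)$ with $H\subseteq X$ and $C\cap R\ne\varnothing$ that is a $j$-leaky crown for $(k,W')$ whenever $W_0\le W'\le W$.*

*Proof.* Let $d=W+\lceil4kW/j\rceil$, so that $d\le2W+4kW/j$. We process the vertices of $R$ one at a time and collect paths. At each moment, let $H$ be the set of vertices of $X$ in which $d$ collected paths end. For the current vertex $v$, we look for a $j$-fan from $v$ to $X\setminus H$ in $G-H$ and collect its paths.

No vertex of $X$ receives more than $d$ paths. A vertex of $X\setminus X_0$ receives at most $2W$, since these paths start in distinct vertices of its component of $G-X_0$. If every search succeeded, we would have
$$j|R|\le d|X_0|+2W|X\setminus X_0|\le 2W|X|+4kW|X_0|/j,$$
contradicting (1).

So the search fails for some $v\in R$, and we stop. Menger's theorem gives a set $T\not\ni v$ with $|T|<j$ that separates $v$ from $X\setminus H$ in $G-H$. Let $C$ be the component of $v$ in $G-H-T$. It avoids $X$, so $|C|\le W_0$. This gives the first property.

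It suffices to check the second property for $W'=W$. Let $S$ be a $W$-separator with $|S|\le k+1$, and let $h\in H\setminus S$. The $d$ paths ending in $h$ have distinct first vertices, so at most $W$ of them avoid $S$. Thus at least $4kW/j$ of them meet $S\setminus X$.

On the other hand, a vertex $w\notin X$ lies on at most $j$ paths of its own fan. It lies on at most one path of any other fan, and only if that fan starts in the same component of $G-X$. So $w$ lies on at most $j+W\le2W$ paths. Therefore
$$|H\setminus S|\cdot 4kW/j\le2W(k+1)\le4kW,$$
which gives $|H\setminus S|\le j$. ∎

Given a frame, let $R_j$ be the set of vertices $v\notin X$ with an incident edge $e=uv$ such that $G-X-e$ contains $3j$ internally disjoint $u$–$v$ paths. If $R_j$ satisfies (1), then Lemmas 9 and 7 give an edge to delete. Otherwise the graph is already sparse.

**Lemma 10.** *Let $(X_0,X)$ be a $(k,W_0)$-frame and $W\ge W_0$. Suppose that all degrees are less than $k+W$ and that no $R_j$ with $j\in[W]$ satisfies (1). Then*
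$$|E|=\tilde O\!\left(n+k^2+\big(k\sqrt W+W\sqrt k\big)\sqrt n\right).\tag{2}$$

*Proof.* At most $|X_0|(k+W)$ edges meet $X_0$, and at most $2W|X|$ further edges meet $X$. Together these are at most $4k^2L+3W|X|$ edges, which is within (2).

To count the edges of $G-X$, repeatedly apply Theorem 2 to the remaining graph and remove the end $v$ of smaller degree. If its current degree is $\Delta$, then $\Delta<W$ and $v\in R_j$ for all $j\le(\Delta-1)/3$. Hence $G-X$ has at most $3n+3\sum_{j\in[W]}|R_j|$ edges.

With $a=16k^2WL$, we have $|R_j|\le 2W|X|/j+\min\{n,a/j^2\}$. Consequently,
$$\sum_{j\in[W]}|R_j|\le2W|X|(1+\ln W)+\int_0^\infty\min\{n,a/t^2\}\,dt=2W|X|(1+\ln W)+2\sqrt{an}.$$
Since $|X|\le6\sqrt{kLn}$, this is also within (2). ∎

### 3.2 Kernelization Algorithms

**Remove irrelevant edges (SparsifyCOC).** Restart from step 1 after every deletion.

1. If $k=0$ or $n\le\max\{k,W\}$, decide the instance directly.
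2. If a vertex has degree at least $k+W$, delete it and decrease $k$ by one.
3. Compute a $(k,W)$-frame. If this fails, return a trivial no-instance.
4. If some $R_j$ with $j\in[W]$ satisfies (1), compute $(C,H,T)$ by Lemma 9. Choose $v\in C\cap R_j$ and delete an edge witnessing $v\in R_j$.
5. Return the current instance.

The algorithm **SparsifyVI** replaces the first three steps. It decides the instance directly if $p=0$ or $n\le p$. It deletes any vertex of degree at least $p$ and decreases $p$ by one. It then takes the least $W_0\in[p]$ for which Lemma 8 returns a $(p,W_0)$-frame, and rejects if there is none. Steps 4 and 5 use this frame with $k=W=p$.

**Lemma 11.** *Both algorithms run in polynomial time and return an equivalent instance, increasing neither the parameters nor the number of vertices. The output satisfies (2), with $k=W=p$ in the case of VI.*

*Proof.* A vertex deleted in step 2 belongs to every solution, since the neighbors of a surviving vertex lie in the solution or in its own component. Rejections are correct by Lemma 8. For COC, step 4 is safe by Lemma 7.

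For VI, let $e$ be the deleted edge. Let $S$ be a solution for $G-e$ whose largest remaining component has size $W'$. As $n>p$, we have $1\le W'\le p$ and $|S|\le p-1$. Adding an end of $e$ to $S$ gives a $W'$-separator of $G$ of size at most $p$, so $W'\ge W_0$. The triple from Lemma 9 is therefore a leaky crown for $(p,W')$, and Lemma 7 gives a solution for $G$. The converse is immediate.

Every round takes polynomial time, and every round but the last deletes a vertex or an edge. At step 5, Lemma 10 applies. ∎

Running these algorithms after the kernels of Theorem 1 proves Theorems 5 and 6.

## 4 Lower Bounds on the Kernel Size

The term $k^2$ in Theorem 5 is necessary already for $W=1$ [6]. We now show that the term $k^{3/2}W$ is necessary as well.

**Theorem 12.** *Let $\lambda\ge1/2$ be rational and $\varepsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, COC restricted to $W\le k^\lambda$ has no compression to $O(k^{3/2+\lambda-\varepsilon})$ bits. For $\lambda=1$, this holds even when $W=k$.*

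**Theorem 13.** *Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, VI has no compression to $O(p^{7/3-\varepsilon})$ bits for any $\varepsilon>0$.*

### 4.1 Weights, Controllers and Bicliques

Giving a vertex *weight* $w\le W$ means attaching $w-1$ new leaves to it. A separator that contains such a leaf can take its neighbor instead. We therefore ignore the leaves: deleting a vertex costs one, and the size of a component is its total weight. Unspecified weights are one.

A *controller* consists of *variables*, each with a set of *values* and a *multiplicity* $M\ge2$. A value is an independent set of $M$ vertices of weight $W$. To *join* a value to a vertex or to another value means to add all edges between them. Any two values of the same variable are joined.

Consider a $W'$-separator $S$ with $W\le W'<2W$. The surviving vertices of a variable lie in a single value. So $S$ contains at least
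$$k_0=\sum_{\text{variables}}(\text{number of values}-1)\cdot M$$
controller vertices. Call a variable *intact* if at least two of its vertices survive. It then *selects* their value, and every vertex joined to this value belongs to $S$. A variable that is not intact costs at least $M-1$ deletions beyond its share of $k_0$.

We compose instances of the NP-complete balanced biclique problem [12, GT24]. By adding universal and then isolated vertices, we may assume that both sides have $s$ vertices, for any prescribed large even $s$, and that we look for a $K_{s/2,s/2}$. The first step arranges many instances in a table, an idea of Dell and Marx [5].

**Lemma 14.** *Let $\alpha,\beta\ge1$ and $\nu=2^\beta s$, and put $a=2\beta s+s/2$ and $b=\alpha\nu+s/2$. From $2^{\alpha+\beta}$ instances we can construct in polynomial time a bipartite graph $F$ with sides $P,Q$ such that*

- *$|P|=O(2^\alpha\beta s)$ and $|Q|=(2\alpha+1)\nu\ge2b$,*
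- *every vertex of $P$ has a non-neighbor in $Q$, and*
- *$F$ has a biclique with $a$ vertices in $P$ and $b$ vertices in $Q$ if and only if some input is a yes-instance.*

*The sets $P,Q$ depend only on $\alpha,\beta,s$.*

*Proof.* Index the inputs by $(u,v)\in\{0,1\}^\alpha\times\{0,1\}^\beta$.

For each $u$, the side $P$ has a group of $s$ ordinary vertices and $\beta s$ anchors. It also has $s$ markers of each type $(h,\xi)\in[\beta]\times\{0,1\}$. For each $v$, the side $Q$ has a group of $s$ ordinary vertices. It also has $\nu$ markers of each type $(h,\xi)\in[\alpha]\times\{0,1\}$.

Place input $(u,v)$ between the ordinary vertices of groups $u$ and $v$. Anchors are adjacent to all groups of $Q$. A marker of type $(h,\xi)$ is adjacent to all markers of the other side, and to those groups of the other side whose index has $\xi$ in position $h$. The first two claims follow.

A solution of input $(u,v)$, together with the anchors of $u$ and the matching markers, gives the required biclique.

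Conversely, let $A\subseteq P$ and $B\subseteq Q$ form such a biclique. Since $a>2\beta s$, the set $A$ meets some group $u$. If it met two groups, then $|B|\le(\alpha-1)\nu+\nu<b$. So $A$ meets only $u$. Now $B$ has at most $\alpha\nu$ markers, and hence at least $s/2$ ordinary vertices.

If $B$ met two groups, then $|A|\le s+\beta s+(\beta-1)s<a$. So $B$ meets only one group $v$. Then $A$ has at most $\beta s$ markers and $\beta s$ anchors, and hence at least $s/2$ ordinary vertices. Thus $(u,v)$ is a yes-instance. ∎

### 4.2 The Composition

One construction serves both theorems. Fix further integers $\gamma,\rho\ge0$ and put
$$z=|Q|-b,\qquad j=2z,\qquad\delta=a+\rho z,\qquad\omega=\delta-\rho.$$
Then $j\ge|Q|$, $\omega\ge1$, and
$$\delta+j\omega=z(\delta+\omega)+a.\tag{3}$$
Let $r=2^d$ satisfy $j\le r<2j$, and identify the field $\mathbb F_r$ additively with $\mathbb F_2^d$. Choose $I\subseteq\mathbb F_r$ with $|I|=j$, and regard $Q$ as a subset of $I$. Let $W\ge j\delta+|P|$. The graph $G$ has three parts.

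**Blocks.** There is a block $B_{c,\sigma,\tau}$ for every *cluster* $c\in\{0,1\}^\gamma$ and all $\sigma,\tau\in\mathbb F_r$. Each block receives its own $2^{\alpha+\beta}$ inputs and the resulting graph $F$. It contains a clique consisting of

- a *port* $q_i$ of weight $\delta$ for each $i\in I$,
- a *switch* of weight $\delta$, and
- $W-j\delta-|P|$ further vertices.

It also contains a copy of $P$, where $v\in P$ is adjacent to $q_i$ exactly if $i\in Q$ and $vi\notin E(F)$. Each block is connected and has weight $W+\delta$. There are $n_B=2^\gamma r^2$ blocks.

**Terminals.** For every cluster $c$, every $i\in I$ and every $y\in\mathbb F_r$, there is a terminal $(c,i,y)$ of weight $\omega$. It is adjacent to the port $q_i$ of $B_{c,\sigma,\tau}$ whenever $y=\sigma i+\tau$. Thus each block has $j$ adjacent terminals, and two blocks share at most one. There are $n_T=2^\gamma jr$ terminals.

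**Controller.** For each $h\in[\gamma]$ there is a *cluster variable* with values $0,1$ and multiplicity $n_T+n_B+1$. Its value $\xi$ is joined to all terminals and switches of the clusters $c$ with $c_h\ne\xi$.

All other variables have multiplicity $2r+1$. There is a *slope* variable and an *intercept* variable, both with value set $\mathbb F_r$. For each $(i,h)\in I\times[d]$ there is a *check variable* with value set $\mathbb F_2^2$. Its value $(\xi,\xi')$ is joined to

- every slope $\sigma$ with $(\sigma i)_h\ne\xi$,
- every intercept $\tau$ with $\tau_h\ne\xi'$, and
- every terminal $(c,i,y)$ with $y_h\ne\xi+\xi'$.

The budget, which does not depend on $W$, is
$$k=k_0+(n_T-j)+(n_B-1)+z=O\big((\gamma+d)\,2^\gamma r^2\big).$$

**Lemma 15.** *If some input is a yes-instance, then $G$ has a $W$-separator of size $k$.*

*Proof.* Let the input belong to $B=B_{c,\sigma,\tau}$, and let $A\subseteq P$, $Q'\subseteq Q$ be a biclique as in Lemma 14. Keep the values $c_h$, $\sigma$, $\tau$ and $((\sigma i)_h,\tau_h)$, and delete the rest of the controller. Delete all terminals not adjacent to $B$.

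In each other block, delete the port adjacent to a surviving terminal if there is one, and the switch otherwise. In $B$, delete the $z$ ports $q_i$ with $i\in Q\setminus Q'$. This uses $k$ deletions.

The surviving controller vertices are now isolated. The remainder of each other block has weight $W$ and no surviving outside neighbor. From $B$ and its terminals we have removed $z$ ports and cut off $z$ terminals as well as the set $A$. By (3), what is left has weight $W$. ∎

For VI, the converse must also cover solutions that trade deletions for larger components.

**Lemma 16.** *Let $0\le\theta<W$, and assume that $\theta=0$ or $\delta\ge r^2+z$. If $G$ has a $(W+\theta)$-separator $S$ with $|S|\le k-\theta$, then some input is a yes-instance.*

*Proof.* Since $k-k_0<n_T+n_B$, all cluster variables are intact. They select a cluster $c$, and $S$ contains all terminals and switches of the other clusters.

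Suppose that $f$ variables are not intact. They cost at least $2rf$ extra deletions. For each $i$ whose check variables are all intact, at most one terminal $(c,i,y)$ survives. So at most $j+fr$ terminals survive in total. Comparing with the budget gives
$$fr+\sum_{\sigma,\tau}|S\cap B_{c,\sigma,\tau}|\le r^2-1+z-\theta.\tag{4}$$
By (4) and our assumption, $\theta<\delta$. Hence $S$ meets all $r^2$ blocks of the cluster. Now (4) gives $fr<z<r$, so $f=0$.

Let $\sigma,\tau$ be the selected slope and intercept, and put $B=B_{c,\sigma,\tau}$. The check variables force all terminals not adjacent to $B$ into $S$. Let $B^+$ consist of $B$ and its $j$ terminals, and let $Z=S\cap B^+$. Outside $B^+$ we have found $k_0+(n_T-j)+(n_B-1)$ deletions, so $|Z|\le z-\theta$.

Some vertex of the clique of $B$ survives. Its component in $G[B^+]-Z$ misses only $Z$, the terminals of deleted ports, and the set $A$ of surviving vertices of $P$ whose neighbors all lie in $Z$. By (3), the set $B^+$ has weight $W+z(\delta+\omega)+a$. Therefore
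$$W+\theta\ge W+z(\delta+\omega)+a-(z-\theta)(\delta+\omega)-|A|,$$
which implies $|A|\ge a$. In $F$, all of $A$ is adjacent to all of $\{i\in Q:q_i\notin Z\}$, a set of size at least $|Q|-z=b$. Lemma 14 finishes the proof. ∎

In the next two proofs, $x=2^\beta$ satisfies $s^C\le x<2s^C$ for a large constant $C$, and $\alpha,\gamma=O(\beta)$. Then $a=\tilde O(s)$ and $x\le r=\tilde O(sx)$. The construction takes
$$t=2^{\alpha+\beta+\gamma}r^2\ge2^{\alpha+\gamma}x^3$$
inputs, and $t$ is polynomially bounded in $s$.

*Proof of Theorem 12.* Take $\gamma=\rho=0$, $\alpha=\lceil2\lambda\beta\rceil$ and $W=j\delta+|P|=\tilde O(s^2x^{2\lambda})$. By Lemmas 15 and 16, the instance $(G,k,W)$ expresses the OR of $t\ge x^{3+2\lambda}$ inputs, and $k=\tilde O(s^2x^2)$.

Adding a disjoint $K_{W+1}$ and increasing $k$ by one preserves the answer. Do this until $W\le k^\lambda$. Then $k=\tilde O(s^4x^2)$, and the compression has length $s^{O(1)}\cdot\tilde O(x^{3+2\lambda-2\varepsilon})$, where the exponent of $s$ does not depend on $C$. For large $C$ this is $O(t)$, so Theorem 3 applies.

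For the last claim, take $W=\max\{k,j\delta+|P|\}$ and pad until $k=W$. ∎

*Proof of Theorem 13.* Take $\gamma=\beta$, $\alpha=3\beta$ and $\rho=4r+1$. Since $4z>r$, we have $\delta\ge r^2+z$. Let $W=\max\{k+1,j\delta+|P|\}$ and $p=k+W$. Then $p=\tilde O(s^3x^3)$ and $t\ge x^7$. As in [3], we add a disjoint clique $K_W$ to fix the component size from below.

If some input is a yes-instance, Lemma 15 gives a solution. Conversely, suppose that there is a solution. We may assume that it avoids $K_W$, since returning a vertex to this clique saves one deletion and enlarges the largest component by at most one. The largest component then has size $W+\theta$ with $0\le\theta\le k<W$, and at most $k-\theta$ vertices are deleted. By Lemma 16, some input is a yes-instance.

Finally, $p^{7/3-\varepsilon}=\tilde O(s^7x^{7-3\varepsilon})=O(t)$ for large $C$, so Theorem 3 applies. ∎

## 5 Lower Bounds on the Number of Vertices

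**Theorem 17.** *There is an absolute constant $c>0$ such that the following holds for every sufficiently large fixed $W$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, COC with component bound $W$ has no proper kernel with at most $c\,kW/\log W$ vertices for all large $k$.*

**Theorem 18.** *Let $0<\lambda\le1$ be rational and $\varepsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, COC has no proper kernel with $O(k^{1+\lambda-\varepsilon})$ vertices on inputs with $W\le k^\lambda$, and VI has no proper kernel with $O(p^{5/3-\varepsilon})$ vertices.*

Throughout this section, $W$ exceeds a suitable absolute constant.

### 5.1 Counting Instances with Few Vertices

The exact coefficient $1/4$ in the next lemma is essential. Roughly, if $h$ vertices have many neighbors of low degree, then almost all of them must be deleted. A vertex that survives can then have only about $k-h$ such neighbors, and $h(k-h)\le k^2/4$.

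**Lemma 19.** *Let $1\le\Gamma\le W/\log W$ and $k\ge W^2$. Given these numbers, a polynomial-time algorithm maps every instance $(G,k',W')$ with $k'\le k$, $W'\le W$ and $n\le\Gamma k$ to an equivalent instance. It has at most*
$$2^{(\frac14\log\Gamma+40)k^2}$$
*different outputs.*

*Proof.* For $i\ge0$, put $\tau_i=2^{-i}$ and
$$L_i=\{v:\deg v\le\tau_ik\},\qquad H_i=\{v\notin L_i:|N(v)\cap L_i|\ge\sqrt{\tau_i}\,k\}.$$
Let $\ell=\lceil\log\Gamma\rceil$. Then $\ell+1\le\log W$, and $\sqrt{\tau_i}\,k\ge2W$ for $i\le\ell$.

Let $S$ be any solution and let $i\le\ell$. Every vertex of $H_i\setminus S$ has at least $\sqrt{\tau_i}\,k/2$ neighbors in $S\cap L_i$. The degrees in $S\cap L_i$ sum to at most $\tau_ik^2$, so $|H_i\setminus S|\le2\sqrt{\tau_i}\,k$. It follows that $|S\cap L_i|\le k-|H_i|+2\sqrt{\tau_i}\,k$. Hence every surviving vertex $v$ satisfies
$$\deg v<k+W\quad\text{and}\quad|N(v)\cap L_i|\le k-|H_i|+3\sqrt{\tau_i}\,k\ \text{ for all }i\le\ell.\tag{5}$$
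While some vertex violates (5), we delete it, decrease $k'$ and recompute the sets. We reject if $k'$ becomes negative.

Afterwards, the number of edges between $H_i$ and $L_i$ is at most
$$|H_i|\big(k+3\sqrt{\tau_i}\,k-|H_i|\big)\le\big(\tfrac14+4\sqrt{\tau_i}\big)k^2.$$
Each vertex is incident with at most $\sqrt{\tau_i}\,k$ of the other edges that meet $L_i$. Moreover, if $S$ is a solution, then $G-S$ has at most $\Gamma kW\le k^2/\log W$ edges. Thus every yes-instance satisfies
$$|E|\le2k^2\quad\text{and}\quad\sum_{v\in L_i}\deg v\le\Big(\frac14+6\sqrt{\tau_i}+\frac2{\log W}\Big)k^2\ \text{ for all }i\le\ell.\tag{6}$$
We reject if (6) fails. Rejection returns a fixed no-instance. Otherwise we return the current instance, with its vertices numbered consecutively.

Since $n\le k^{3/2}$, there are $2^{o(k^2)}$ choices for $n$, $k'$, $W'$ and the degree sequence $(d_v)$. Fix these, and let $m\le 2k^2$ be the number of edges. Each graph with these degrees arises from $\prod_vd_v!$ pairings of the $2m$ half-edges. So the number of graphs is at most
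$$\frac{(2m)^m}{\prod_vd_v!}\le\prod_{v:\,d_v>0}\Big(\frac{2ek}{d_v}\Big)^{d_v}.$$
A vertex with $d_v>0$ belongs to at least $\log(k/d_v)$ of the sets $L_i$. The logarithm of the product is therefore at most $10k^2+\sum_{i\ge0}\sum_{v\in L_i}d_v$.

By (6), the terms with $i\le\ell$ contribute at most $(\frac14\log\Gamma+24)k^2$. The other terms contribute at most $\sum_{i>\ell}\Gamma2^{-i}k^2\le k^2$. This proves the bound. ∎

### 5.2 Storing a Table in an Instance

Put $g=\lceil\log W\rceil$ and $\Lambda=\lfloor W/(2g)\rfloor$, and let $N\ge W^2$ be a multiple of $g^2$. A *table* is a map $x\colon[N]^2\to\{0,\dots,\Lambda-1\}$. We store it in the following graph.

- There are $N$ disjoint *paths* $v^e_0v^e_1\cdots v^e_W$, one for each $e\in[N]$.
- There is a clique of $N$ *selectors* of weight $W$. Selector $\pi\in[N]$ is adjacent to $v^e_{x(\pi,e)}$ for every $e$.
- The paths are arranged in $N/g^2$ arrays of size $g\times g$. Each row has a *row hub* and each column has a *column hub*, adjacent to the vertices $v^e_0$ of its $g$ paths.
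- For each $w\in[W]$ there is a *probe* of weight $w$.

All hubs and probes together form a clique $J$, so $|J|=2N/g+W$.

Within each of the four classes of selectors, row hubs, column hubs and probes, give the members distinct names of $\lceil\log N\rceil$ bits. An *address* is a string of $D=4\lceil\log N\rceil$ bits, with one field for each class. The table $x$ *accepts* an address if it names a selector $\pi$, two hubs and a probe of weight $w$ such that
$$2+w+\sum_ex(\pi,e)\le W,\tag{7}$$
where $e$ ranges over the paths adjacent to at least one of the two hubs.

**Lemma 20.** *Different tables accept different sets of addresses.*

*Proof.* Fix a selector and an array. Let $x_{ab}$ be the corresponding entries, with row sums $R_a$, column sums $C_b$ and total $T$. For row $a$ and column $b$, the sum in (7) is
$$u_{ab}=R_a+C_b-x_{ab}\le(2g-1)(\Lambda-1)\le W-3.$$
So the heaviest accepted probe determines $u_{ab}$. From $\sum_{a,b}u_{ab}=(2g-1)T$ we recover $T$. From $\sum_bu_{ab}=(g-1)R_a+T$ we recover $R_a$, and symmetrically $C_b$. These determine $x_{ab}$. ∎

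Let $\psi$ be a CNF formula with at most three literals per clause, in which $D$ designated variables spell an address. We add a controller in which all multiplicities are $W$.

- Each variable of $\psi$ has values $0$ and $1$.
- Each clause has one value per literal, joined to the value that falsifies this literal.
- The value $\xi$ of an address bit is joined to all members of the corresponding class whose name has $1-\xi$ in that position.

Call the resulting graph $G_{\psi,x}$, and put $k_\psi=k_0+(N-1)+N+(|J|-3)$.

**Lemma 21.** *$(G_{\psi,x},k_\psi,W)$ is a yes-instance if and only if $\psi$ has a satisfying assignment whose address is accepted by $x$.*

*Proof.* A solution contains at least $k_0$ controller vertices, $N-1$ selectors, one vertex of each path, and $|J|-W$ vertices of $J$. This leaves only $W-3$ spare deletions, so all controller variables are intact. They select a satisfying assignment.

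Among the selectors and $J$, only the vertices named by its address can survive. The budget now forces all four to exist and survive, and it allows exactly one deletion per path. The surviving selector $\pi$ has weight $W$, so the deletion on path $e$ is $v^e_{x(\pi,e)}$. The weight of the component of the two hubs is then the left side of (7). Hence $x$ accepts the address.

Conversely, given such an assignment, keep its values and one true literal per clause. Delete the rest of the controller, all unnamed selectors, hubs and probes, and the vertices $v^e_{x(\pi,e)}$. The surviving controller vertices and the selector are isolated. The component of the hubs has weight at most $W$ by (7). Every other component is a proper part of a path. ∎

### 5.3 From Collisions to Refutations

A kernel with few vertices must map two different tables to the same reduced instance. We use such collisions to prune the search tree of a formula. Pruning of this kind goes back to Fortune [11]. Certifying the pruning steps by collisions of a compression is due to Fomin and Golovach [9], who compress lists of formulas. Here we compress raw data, and the formula takes only a negligible part of the budget. This is why constant factors can be detected.

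**Lemma 22.** *Let $0<\lambda\le1/2$ be rational. Let $W=W(m)$ be a sufficiently large constant or a fixed positive integer power of $m$. Put*
$$N=g^2m^2\lceil W^{1/\lambda}\rceil,\qquad\Gamma=2^{-170}\,W/\log W.$$
*Suppose that, for all large $m$, a proper kernel maps every instance $(G,k,W)$ with $N\le k\le3N$ to an instance with at most $\Gamma k$ vertices. Then $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*

*Proof.* Let $\varphi$ be a formula of large size $m$ with variables $y_1,\dots,y_{m'}$. Note that $N$ is polynomial in $m$, so $D=O(\log m)$.

Consider an affine map $h\colon\mathbb F_2^i\to\mathbb F_2^D$ with $i\le m'$. By introducing variables for gates, we obtain a formula $\psi_h$ with $O(mD)$ variables and clauses. The addresses of its satisfying assignments are exactly the strings $h(y_1,\dots,y_i)$ for which $y$ satisfies $\varphi$. Its controller has $k_0+W=O(WmD)\le N/g$. Hence
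$$N\le k_{\psi_h}\le K:=2N+3N/g\le3N.$$

Let $f(h,x)$ be obtained from $(G_{\psi_h,x},k_{\psi_h},W)$ by applying the kernel and then Lemma 19 with $k=K$. Since $\log\Gamma+160\le g$, the logarithm of the number of possible values of $f$ is at most
$$\Big(1+\frac3{2g}\Big)^2(\log\Gamma+160)N^2\le(\log\Gamma+164)N^2<N^2\log\Lambda.$$
The last step uses $\Lambda\ge W/(4\log W)=2^{168}\Gamma$. There are $\Lambda^{N^2}$ tables. So for every $h$ there are tables $x\ne x'$ with $f(h,x)=f(h,x')$.

Consider the following nondeterministic algorithm.

**Certify unsatisfiability (Refute).**

1. Let $\Pi$ contain only the empty string.
2. For $i=1,\dots,m'$, replace each string in $\Pi$ by its two one-bit extensions. Then, while $|\Pi|\ge4^D$:
   - Guess an affine map $h\colon\mathbb F_2^i\to\mathbb F_2^D$, tables $x,x'$, and an address $q\in h(\Pi)$.
   - Reject unless $f(h,x)=f(h,x')$ and exactly one of $x,x'$ accepts $q$.
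   - Remove from $\Pi$ all strings that $h$ maps to $q$.
3. Accept if and only if no string in $\Pi$ satisfies $\varphi$.

The algorithm runs in polynomial time, since $4^D\le(2N)^8$ and every iteration of the inner loop removes a string.

We claim that valid guesses always exist. A random affine map has uniform and pairwise independent values on $\Pi$. By Chebyshev's inequality, $h(\Pi)$ misses a given address with probability less than $2^D/|\Pi|\le2^{-D}$. So some $h$ maps $\Pi$ onto all addresses. Choose colliding tables for this $h$, and then choose $q$ by Lemma 20. Consequently, every unsatisfiable formula is accepted on some computation path.

Now let $\varphi$ have exactly one satisfying assignment $y$. If $f(h,x)=f(h,x')$, then the two instances are equivalent. By Lemma 21, the tables $x$ and $x'$ then agree on the address $h(y_1,\dots,y_i)$. This address is therefore not $q$, and no prefix of $y$ is ever removed. So every computation path rejects.

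Finally, apply Theorem 4 polynomially many times to an arbitrary formula. By a union bound, for each input length one choice of the random bits produces a uniquely satisfiable output for every satisfiable input. Take these bits as advice, and accept if Refute accepts all outputs. This places unsatisfiability in $\mathrm{NP/poly}$. ∎

*Proof of Theorem 17.* Apply Lemma 22 with constant $W$ and $\lambda=1/2$, and take $c=2^{-170}$. ∎

*Proof of Theorem 18.* We may assume that $\varepsilon<\lambda$. For $\lambda\le1/2$, use Lemma 22 with $W=m^C$. Its instances satisfy $W\le k^\lambda$ and $k=\tilde O(W^{1/\lambda+2/C})$. For a large constant $C$, this gives $k^{\lambda-\varepsilon}=o(W/\log W)$. So the supposed kernel meets the hypothesis of the lemma.

For $\lambda>1/2$, run SparsifyCOC after the supposed kernel. By Lemma 11, the result can be written with $\tilde O(k^2+k^{3/2+\lambda-\varepsilon/2})$ bits, and Theorem 12 applies.

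For VI, run SparsifyVI after the supposed kernel. The result has $\tilde O(p^2+p^{7/3-\varepsilon/2})$ bits, and Theorem 13 applies. ∎

## Appendix A Proof of Lemma 8

We round a linear program like that of Lee [18] by region growing [13]. Consider nonnegative variables $x_v$ and $y_{vu}$, for $u,v\in V$, subject to
$$\sum_vx_v\le k,\qquad\sum_uy_{vu}\le W,\qquad y_{vv}\ge1-x_v,\qquad y_{vu}\ge y_{vu'}-x_u\quad(u'\in N(u)).$$
A $W$-separator $S$ of size at most $k$ gives a feasible point: let $x$ indicate $S$, and let $y_{vu}$ indicate that $u$ and $v$ lie in a common component of $G-S$. So we may reject if the program is infeasible.

Otherwise, fix a feasible point. Let the length of a path be the sum of $x$ over its vertices, including its ends. If a $v$–$u$ path has length at most $\eta<1$, then $y_{vu}\ge1-\eta$. Hence at most $W/(1-\eta)$ vertices lie within distance $\eta$ of $v$.

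Fix $0<\eta<1$. Choose a vertex $v$ of the current graph, and let $d(u)$ be the distance from $v$ in that graph. For $0\le r\le\eta$, put
$$B_r=\{u:d(u)\le r\},\qquad D_r=\{u:d(u)-x_u\le r<d(u)\},\qquad\phi(r)=\frac kn+\int_0^r|D_t|\,dt.$$
Then $N(B_r)\subseteq D_r$, $v\in B_r\cup D_r$, and $\phi(r)\le k/n+x(B_r\cup D_r)$. Since
$$\int_0^\eta\frac{|D_r|}{\phi(r)}\,dr=\ln\frac{\phi(\eta)}{\phi(0)}\le\ln(n+1)\le L,$$
some $r$ satisfies $|D_r|\le(L/\eta)\big(k/n+x(B_r\cup D_r)\big)$. We can find it because there are only $O(n)$ different pairs $(B_r,D_r)$.

Put $D_r$ into the separator, remove $B_r\cup D_r$ from the current graph, and repeat. There are at most $n$ rounds, and the removed sets are disjoint. We obtain a separator of size at most $2kL/\eta$ that leaves components of size at most $W/(1-\eta)$.

Taking $\eta=1/2$ gives $X_0$. Next let $q=\lceil\sqrt{kLn}\rceil$. If $q\ge n$, put $X_1=V$. Otherwise take $\eta=q/n$, and delete $|Q|-W\le\eta|Q|$ further vertices from each remaining component $Q$ with $|Q|>W$. In both cases we get a $W$-separator $X_1$ with
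$$|X_1|\le2kLn/q+q\le4\sqrt{kLn}.$$
Since $|X_0|\le\min\{n,4kL\}\le2\sqrt{kLn}$, the pair $(X_0,X_0\cup X_1)$ is a $(k,W)$-frame. ∎
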